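\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Jac}{\overline{\mathcal{J}}ac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Compactified Universal Jacobians from a Single Quot Scheme]{Compactified Universal Jacobians over Stacks of Stable Maps from a Single Quot Scheme}
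\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cooper's theorem that stacks of semistable torsion-free sheaves over $\overline{\M}_{g,n}(X,\beta)$ have projective good moduli spaces, and that for different polarisations these are GIT quotients of a common scheme. We show that one relative Quot scheme serves for every polarisation. GIT semistability and sheaf semistability are compared directly, using a single estimate which comes from Serre duality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the construction of moduli spaces of semistable sheaves on the source curves of stable maps. In rank one these spaces are compactified universal Jacobians. For the canonical polarisation over $\overline{\M}_g$ they were constructed by Caporaso \cite{Cap} and, in every rank, by Pandharipande \cite{Pan}. Other polarisations over $\overline{\M}_{g,n}$ were studied in rank one by Kass--Pagani \cite{KP} and Melo \cite{Melo}.

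Cooper \cite{Coo} treated every rank and polarisation over $\overline{\M}_{g,n}(X,\beta)$. His main theorem realises the moduli spaces for any finite set of polarisations as GIT quotients of one master space, which is built from quiver representations. We show that an ordinary Quot scheme is already a master space. On a curve, twisting by a fixed line bundle turns every polarisation into one of degree at least $g+1$ on each component. This bound is all that the GIT analysis of the Quot scheme needs.

\subsection*{Summary of Results}
Let $X$ be a complex projective variety. Write $\M=\overline{\M}_{g,n}(X,\beta)$, with coarse moduli space $M$ and universal curve $\pi:\mathcal C\to\M$. Fix integers $r\geq1$ and $d$. For a relatively ample $\QQ$-line bundle $\LL$ on $\mathcal C$, let $\Jac(\LL)$ be the stack of stable maps equipped with a torsion-free sheaf of uniform rank $r$ and degree $d$ which is Gieseker semistable for $\LL$. Let $\Jb(\LL)$ be its rigidification along the scalars $\Gm$.

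\begin{thmx}\label{thm:A}
There is a quasi-projective scheme $Z$, acted on by a reductive group $K$, with the following property. For every relatively ample $\QQ$-line bundle $\LL$ on $\mathcal C$ there is an ample linearisation on $Z$ whose semistable locus $Z^{\LL}$ has a projective good quotient, and:
\begin{enumerate}
\item $\Jb(\LL)\cong[Z^{\LL}/K]$ as stacks over $\M$;
\item $\overline J(\LL):=Z^{\LL}\git K$ is a good moduli space for $\Jb(\LL)$, and forgetting the sheaf induces a morphism $\overline J(\LL)\to M$;
\item if $\zeta$ is a stable map with smooth source $C$, the fibre of $\overline J(\LL)$ over $[\zeta]$ is $U_C(r,d)/\Aut(\zeta)$, where $U_C(r,d)$ is the moduli space of slope-semistable bundles of rank $r$ and degree $d$ on $C$.
\end{enumerate}
\end{thmx}

The fibre in (3) carries its reduced structure. This reading is forced, by the example at the end of Section \ref{sec:construction}.

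Now fix relatively ample $\QQ$-line bundles $\LL_1,\dots,\LL_k$, and for $\sigma\in\QQ_{\geq0}^k\setminus\{0\}$ put $\LL_\sigma=\bigotimes_i\LL_i^{\sigma_i}$. Taking $\LL=\LL_\sigma$ gives \cite[Theorem A]{Coo}. There $Z$ and $K$ depend on a finite set of parameters $\sigma$, and (1) is stated only when all $\sigma_i>0$; neither restriction is needed here. Wall-crossing follows quickly.

\begin{thmx}\label{thm:B}
The simplex $\Sigma'=\{\sigma\in\QQ_{\geq0}^k:\sum\sigma_i=1\}$ is divided into chambers by finitely many walls, each a rational hyperplane section or all of $\Sigma'$, so that:
\begin{enumerate}
\item the stack $\Jb(\LL_\sigma)$ is constant on each chamber;
\item the $\sigma$ which admit a strictly semistable sheaf form a finite union of rational polytopes, each contained in a wall, and for all other $\sigma$ the stack $\Jb(\LL_\sigma)$ is Deligne--Mumford;
\item any two of the spaces $\overline J(\LL_\sigma)$ are joined by finitely many Thaddeus flips through spaces of the same kind.
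\end{enumerate}
\end{thmx}

The statement of \cite[Theorem B]{Coo} also asserts that every point of a wall admits a strictly semistable sheaf, although the proof there treats only the opposite implication. Part (2) gives the equivalence once the walls are cut down to the polytopes. We do not claim it for entire hyperplanes.

\subsection*{Comparison with Other Work}
Cooper's proof combines the Baldwin--Swinarski GIT construction of $M$ \cite{BS} with relative versions of the constructions of Greb, Ross and Toma \cite{GRT1,GRT2}. It also needs a boundedness theorem, and a separate argument when some $\sigma_i=0$. For one polarisation at a time there is a shorter route, described in the introduction of \cite{Coo}: follow \cite{Pan} and quote Simpson's theorem \cite{Sim} for the fibrewise problem. Wu \cite{Wu} likewise applies Simpson's theorem over a finite cover of $\overline{\M}_{g,n}$. This route leaves the main comparison to Simpson's estimates, and its Quot scheme depends on $\LL$. The recent papers \cite{FPV,Viv} classify the rank one compactifications over $\overline{\M}_{g,n}$ and decide which are projective.

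Our proof uses none of these results, and no boundedness or existence theorem for moduli of semistable sheaves. Its inputs are textbook GIT, the Quot scheme, Serre duality, and the fact that $\M$ is a proper Deligne--Mumford stack with projective coarse space.

Several ideas are borrowed. The determinant linearisation and its weights are Simpson's \cite{Sim}, and solving the GIT problem fibre by fibre is Pandharipande's strategy. The closest earlier version of Section \ref{sec:comparison} is due to King and Newstead, for a fixed polarised curve. In particular, our proof that a GIT semistable quotient has no $H^1$ is that of \cite[Theorem 3.3(ii)]{KN}. Kernels of maps to the dualising sheaf are also used in \cite[Section 6]{Pan}. Trading a polarisation for a twist is familiar on surfaces \cite{MW} and, in rank one, on curves (\cite[Remark 2.9]{CKV}, \cite[Corollary 4.3]{KP}). Presenting $\M$ by a frame bundle is standard (cf.\ \cite{Kre}).

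What we add is the maximum principle of Lemma \ref{lem:duality}(2), which replaces the usual boundedness results and Le Potier--Simpson estimates, and the observation that one twist achieves its hypothesis for all $\LL$.

\subsection*{Outline of the Paper}
Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:comparison} solves the GIT problem on a single curve. Theorem \ref{thm:A} is proved in Section \ref{sec:construction}, and Theorem \ref{thm:B} in Section \ref{sec:walls}.

\subsection*{Conventions and Notation}
Schemes are of finite type over $\CC$, and points are closed. Our stacks are locally of finite presentation, so such test schemes suffice. A \emph{curve} is connected, projective and nodal, of arithmetic genus $g$. Sheaves on curves are coherent. A sheaf has \emph{uniform rank $r$} if it has rank $r$ at every generic point. Such a sheaf has degree $d$ when its Euler characteristic is
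\[ \chi_0:=d+r(1-g). \]
We write $\pi$ for the projection of any family of curves, and omit pullbacks from the notation when no confusion can arise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric Invariant Theory}
Let a reductive group $K$ act on a quasi-projective scheme $Z$, and let $\N$ be a linearised line bundle. Put $R(Z)=\bigoplus_{e\geq0}H^0(Z,\N^e)$. The semistable locus $Z^{ss}$ is the union of those non-vanishing loci $Z_f$ which are affine, for $f\in R(Z)^K$ homogeneous of positive degree. It has a good quotient $Z^{ss}\git K$ \cite[Theorem 1.10]{MFK}, and this is a good moduli space for $[Z^{ss}/K]$ \cite[Theorem 13.6]{Alp}.

Suppose that $\N$ is ample and that $Z$ has an equivariant projective morphism to an affine $K$-scheme $T$. We use the following standard facts \cite[Chapters 1 and 2]{MFK}.
\begin{itemize}
\item[(G1)] The algebra $R(Z)^K$ is finitely generated, and its graded pieces are finite over $\OO(T)^K$. Every $Z_f$ is affine, and $Z^{ss}\git K=\Proj R(Z)^K$.
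\item[(G2)] If $Z'\subset Z$ is closed and invariant, then $R(Z)^K\to R(Z')^K$ is onto in large degrees, by Serre vanishing and reductivity. Hence $(Z')^{ss}=Z'\cap Z^{ss}$, and $(Z')^{ss}\git K\to Z^{ss}\git K$ is a closed immersion.
\item[(G3)] (Hilbert--Mumford.) If $T$ is a point, then $z$ is semistable if and only if Mumford's weight $\mu(z,\lambda)$ is non-negative for every one-parameter subgroup $\lambda$.
\end{itemize}
As in \cite{Coo}, a \emph{Thaddeus flip} is the diagram $Z^{ss}_+\git K\to Z^{ss}_0\git K\leftarrow Z^{ss}_-\git K$ arising from three linearisations whose semistable loci satisfy $Z^{ss}_\pm\subset Z^{ss}_0$.

\subsection{Sheaves on Nodal Curves}
Let $C$ be a curve with components $C_j$, and let $L$ be a $\QQ$-line bundle on $C$. For a sheaf $F$ of generic rank $r_j$ on $C_j$, set
\[ \ell_L(F)=\sum_j r_j\deg_{C_j}L. \]
This is additive in $F$ and linear in $L$. If $L$ is a line bundle then
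\begin{equation}\label{eq:RR}
\chi(F\otimes L)=\chi(F)+\ell_L(F),
\end{equation}
as one sees by writing $L=\OO_C(D)$ with $D$ supported at smooth points where $F$ is locally free. Hence, for $L$ ample, a sheaf $E$ of uniform rank $r$ is Gieseker semistable for $L$ if and only if
\begin{equation}\label{eq:ss}
\chi(F)\leq\frac{\chi(E)}{r\deg L}\,\ell_L(F)\qquad\text{for all }F\subset E.
\end{equation}
This condition forces $E$ to be torsion-free, since a non-zero torsion sheaf has $\chi>0=\ell_L$. Stability means strict inequality for $F\neq0,E$.

\begin{lemma}[cf.\ {\cite[Lemma 8.1.1]{Pan}}]\label{lem:rank}
Let $\pi:\mathcal D\to S$ be a family of curves and $\mathcal G$ an $S$-flat coherent sheaf on $\mathcal D$. The locus of $s\in S$ where $\mathcal G_s$ has uniform rank $r$ is open and closed.
\end{lemma}

\begin{proof}
Let $\mathcal D_i\subset\mathcal D$ be the open set where $\mathcal G$ is locally free of rank $i$. By flatness it meets each fibre in the set where $\mathcal G_s$ is locally free of rank $i$. The fibres are reduced, so each of their generic points lies in some $\mathcal D_i$. Our locus is therefore the complement of the open set $\bigcup_{i\neq r}\pi(\mathcal D_i)$. It is also the set over which the proper map $\mathcal D\setminus\mathcal D_r\to S$ has finite fibres, and this is open.
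\end{proof}

\subsection{Quot Schemes}\label{sec:quot}
Let $\mathcal D\to S$ be a projective family of curves, and let $V=\CC^N$ with $N>0$. Consider quotients $V\otimes\OO\to G$ on the fibres such that $G$ has uniform rank $r$ and $\chi(G)=N$; torsion is allowed. By \eqref{eq:RR} and Lemma \ref{lem:rank}, they form an open and closed subscheme $Q(\mathcal D/S)$ of a Quot scheme, whichever polarisation is used to define the latter. In particular $Q(\mathcal D/S)$ is projective over $S$ \cite[Theorem 2.2.4]{HL}. Let $\mathcal G$ be the universal quotient.

Let $\mathcal P$ be a relatively ample $\QQ$-line bundle on $\mathcal D$ of fibre degree $N/r$. For all sufficiently large and divisible $m$, the sheaf $\pi_*(\mathcal G\otimes\mathcal P^m)$ is locally free of rank $(m+1)N$, commutes with base change, and has $S$-ample determinant \cite[Proposition 2.2.5]{HL}. Scalars in $GL(V)$ act trivially on
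\begin{equation}\label{eq:lin}
\N=\det\pi_*(\mathcal G\otimes\mathcal P^m)\otimes(\det V)^{-(m+1)},
\end{equation}
so $\N$ is an $S$-ample $PGL(V)$-linearisation. We always take $m>(g+1)N$.

\subsection{Stable Maps}\label{sec:maps}
The stack $\M$ is proper and Deligne--Mumford \cite[Theorem 3.14]{BM}, and $M$ is projective \cite[Theorem 1]{FP}. Fix a very ample $\OO_X(1)$, and let $f:\mathcal C\to X$ and $x_1,\dots,x_n$ be the universal map and markings. Choose a power $\mathcal B$ of the relatively ample line bundle $\omega_\pi(\sum x_i)\otimes f^*\OO_X(3)$ which is very ample and has no $H^1$ on every fibre. Its fibre degree $b$ is constant. Let $Y\to\M$ be the frame bundle of the vector bundle $\pi_*\mathcal B$. Thus $\M=[Y/H]$ with $H=GL_{b+1-g}$.

\begin{lemma}\label{lem:frame}
The stack $Y$ is a scheme, and $q:Y\to M$ is affine with $(q_*\OO_Y)^H=\OO_M$. The points over $[\zeta]\in M$ form one $H$-orbit, with stabiliser $\Aut(\zeta)$.
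\end{lemma}

\begin{proof}
\'Etale locally on $M$ we have $\M=[T/\Gamma]$, with $T$ affine and $\Gamma$ finite \cite[Lemma 2.2.3]{AV}. The frame bundle $Y_T$ over $T$ is affine. The group $\Gamma$ acts freely on $Y_T$, because an automorphism of a stable map which fixes every section of the very ample bundle $\mathcal B$ is the identity. So $[Y_T/\Gamma]$ is an affine scheme, and $q$ is an affine morphism by descent. The other claims hold because $M$ is the coarse space of $[Y/H]$.
\end{proof}

\subsection{A Relative GIT Result}
The next proposition reduces GIT over $Y$ to GIT on the fibres. Let $K=K_0\times H$, where $K_0$ is reductive and acts trivially on $Y$. Let $Z\to Y$ be a $K$-equivariant projective morphism, and let $\N$ be a $Y$-ample $K$-linearisation on $Z$. For $y\in Y$, let $Z_y^{ss}$ be the semistable locus for the action of $K_0$ on $(Z_y,\N)$. Write $p:Z\to M$ for the projection, and fix a very ample $\OO_M(1)$.

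\begin{prop}\label{prop:rel}
For $c\gg0$ the linearisation $\N\otimes p^*\OO_M(c)$ is ample, and its $K$-semistable locus $Z^{ss}$ satisfies:
\begin{enumerate}
\item $Z^{ss}\git K$ is projective over $M$;
\item $Z^{ss}\cap Z_y=Z_y^{ss}$ for every $y\in Y$;
\item $(Z_y^{ss}\git K_0)/H_y\to Z^{ss}\git K$ is a closed immersion whose image, as a set, is the fibre over $q(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $q$ is affine, $\N$ is $p$-ample, which gives the ampleness. Put $\mathcal R=\bigoplus_{e\geq0}(p_*\N^e)^K$. For an affine open $U\subset M$, the scheme $Z_U=p^{-1}(U)$ is projective over the affine scheme $q^{-1}(U)$, so (G1) applies to it. The semistable loci of the $(Z_U,\N)$ glue to an open set $Z^\circ\subset Z$. Its good quotient is $\mathbf{Proj}_M\mathcal R$, which is projective over $M$.

Clearly $Z^{ss}\subset Z^\circ$. Conversely, $Z^\circ$ is covered by finitely many affine sets $(Z_U)_f$, where $U=\{s\neq0\}$ for some $s\in H^0(M,\OO_M(1))$, and $f\in\mathcal R_e(U)$ with $e>0$. For $c\gg0$, each $s^{ce}f$ extends to a global section of $\mathcal R_e(ce)$ which is divisible by $s$. This is an invariant section of $(\N\otimes p^*\OO_M(c))^e$ with non-vanishing locus $(Z_U)_f$. Hence $Z^{ss}=Z^\circ$, which proves (1).

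Now take $y\in Y$ and an affine open $U\ni q(y)$. The orbit $Hy$ is a fibre of $q$, so it is closed. Its preimage $Z'\cong H\times^{H_y}Z_y$ is a closed invariant subscheme of $Z_U$, and
\[ R(Z')^K=\big(R(Z_y)^{K_0}\big)^{H_y}. \]
As $H_y$ is finite, $R(Z_y)^{K_0}$ is integral over this ring. The elements of positive degree in the two rings therefore have the same common zeros on $Z_y$. Parts (2) and (3) now follow from (G2).
\end{proof}

\section{Comparison of Semistability}\label{sec:comparison}

Throughout this section $C$ is a curve and $P$ is a $\QQ$-line bundle on $C$ such that
\begin{equation}\label{eq:bound}
\deg_{C_j}P\geq g+1\qquad\text{for every component }C_j.
\end{equation}
We write $\ell=\ell_P$ and
\[ \delta(F)=h^0(F)-\ell(F). \]
On the subsheaves of a given sheaf $G$, the function $\delta$ takes finitely many values. We call $F\subset G$ a \emph{maximiser} if $\delta(F)$ is the largest of them.

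\subsection{A Maximum Principle}

\begin{lemma}\label{lem:duality}
Let $F$ be a sheaf on $C$.
\begin{enumerate}
\item If $H^1(F)\neq0$, there is a subsheaf $F'\subset F$ such that $\ell(F')\leq\ell(F)-g-1$ and $h^0(F')\geq h^0(F)-g$. In particular $\delta(F')\geq\delta(F)+1$.
\item If $F\subset G$ is a maximiser, then $H^1(F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H^1(F)\neq0$, Serre duality gives a non-zero map $F\to\omega_C$. Let $F'$ be its kernel. The image has rank one on some component, so \eqref{eq:bound} gives the first inequality. The second holds because $h^0(\omega_C)=g$. Part (2) follows from (1).
\end{proof}

Let $G$ have uniform rank $r$ and satisfy $\chi(G)=\ell(G)$. By \eqref{eq:ss}, it is $P$-semistable exactly when $\chi(F)\leq\ell(F)$ for all $F\subset G$.

\begin{cor}\label{cor:sections}
Such a sheaf $G$ is $P$-semistable if and only if $\delta(F)\leq0$ for all $F\subset G$. In that case $H^1(G)=0$ and $G$ is globally generated.
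\end{cor}

\begin{proof}
We have $\chi-\ell\leq\delta$, with equality at a maximiser by Lemma \ref{lem:duality}. So the two functions have the same maximum, which proves the first claim.

Suppose $G$ is semistable, and let $G'$ be the subsheaf generated by $H^0(G)$. Then
\[ 0\geq\delta(G')\geq\delta(G)\geq\chi(G)-\ell(G)=0. \]
Thus $\ell(G')=\ell(G)$, and both $G'$ and $G$ are maximisers. Neither has any $H^1$, so also $\chi(G')=\chi(G)$. Hence $G/G'$ is a torsion sheaf of length zero.
\end{proof}

\subsection{The Hilbert--Mumford Criterion}
Assume from now on that $r\deg P=N=\dim V$. Consider $Q=Q(C/\CC)$ with the linearisation \eqref{eq:lin}. Semistability for $PGL(V)$ is the same as for $SL(V)$. Fix a point $z=[V\otimes\OO_C\to G]$ of $Q$, so that $\chi(G)=\ell(G)=N$. For a subspace $U\subset V$, let $G_U\subset G$ be the image of $U\otimes\OO_C$, and put
\[ \Theta(U)=\chi(G_U)+m\,\ell(G_U)-(m+1)\dim U. \]
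Note that $\Theta(0)=\Theta(V)=0$.

\begin{lemma}\label{lem:HM}
The point $z$ is semistable if and only if $\Theta(U)\geq0$ for all $U\subset V$.
\end{lemma}

\begin{proof}
A one-parameter subgroup $\lambda$ of $SL(V)$ is a grading $V=\bigoplus_{w\in\mathbb Z}V_w$ with $\sum w\dim V_w=0$. Put $G_w=G_{V_{\leq w}}/G_{V_{\leq w-1}}$. The limit of $z$ under $\lambda$ is the quotient $V\otimes\OO_C\to\bigoplus G_w$, and so $\mu(z,\lambda)=-\sum w\,\chi(G_w\otimes P^m)$ \cite[Lemmas 4.4.3 and 4.4.4]{HL}. By \eqref{eq:RR} and summation by parts,
\[ \mu(z,\lambda)=-\sum_w w\big(\Theta(V_{\leq w})-\Theta(V_{\leq w-1})\big)=\sum_w\Theta(V_{\leq w}). \]
Every $U\neq0,V$ is the lower piece of a grading with two weights, for which this sum is a positive multiple of $\Theta(U)$. Now apply (G3).
\end{proof}

\subsection{The Comparison Theorem}

\begin{theorem}\label{thm:comparison}
The point $z$ is semistable if and only if $G$ is $P$-semistable and $V\to H^0(G)$ is an isomorphism.
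\end{theorem}

\begin{proof}
We make two observations first. Since $H^1$ is right exact on a curve and $h^1(\OO_C)=g$,
\begin{equation}\label{eq:h1}
h^1(G_U)\leq gN\qquad\text{for all }U\subset V.
\end{equation}
Next, if $V\to H^0(G)$ is injective then $U\subset H^0(G_U)$, so
\begin{equation}\label{eq:theta}
\Theta(U)\geq-h^1(G_U)-m\,\delta(G_U),\qquad\text{with equality if }U=H^0(G_U).
\end{equation}

Suppose that $G$ is $P$-semistable and $V=H^0(G)$. By Corollary \ref{cor:sections}, $\delta\leq0$ on subsheaves of $G$. If $H^1(G_U)=0$, then \eqref{eq:theta} gives $\Theta(U)\geq0$. Otherwise Lemma \ref{lem:duality}(1) forces $\delta(G_U)\leq-1$, and so $\Theta(U)\geq m-gN>0$. Hence $z$ is semistable.

Conversely, suppose that $\Theta\geq0$. The kernel $U$ of $V\to H^0(G)$ has $\Theta(U)=-(m+1)\dim U$, so it is zero. Assume that $H^1(G)\neq0$. Take $F'\subset G$ as in Lemma \ref{lem:duality}(1), and put $U=V\cap H^0(F')$. Then $\dim U\geq N-g$ and $\ell(G_U)\leq\ell(F')\leq N-g-1$. Also $\chi(G_U)\leq h^0(G)\leq(g+1)N$, by \eqref{eq:h1} applied to $G=G_V$. Therefore
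\[ \Theta(U)\leq\chi(G_U)+m\big(\ell(G_U)-\dim U\big)\leq(g+1)N-m<0, \]
a contradiction. So $h^0(G)=N$, and $V=H^0(G)$.

Finally, let $F\subset G$ be a maximiser and put $U=H^0(F)$. The subsheaf $G_U\subset F$ has the same sections as $F$, and $\ell(G_U)\leq\ell(F)$. So $G_U$ is also a maximiser, and $H^1(G_U)=0$. The equality case of \eqref{eq:theta} now reads $0\leq\Theta(U)=-m\,\delta(G_U)$. Thus the maximum of $\delta$ is at most zero, and $G$ is $P$-semistable.
\end{proof}

\section{The GIT Construction of the Moduli Spaces}\label{sec:construction}

\subsection{Setup}
Take $\mathcal B$, $b$, $Y$ and $H$ as in Section \ref{sec:maps}. Fix an integer $a\geq g+1+|\chi_0|/r$, and set
\[ \mathcal A=\mathcal B^a,\qquad N=\chi_0+rab,\qquad V=\CC^N, \]
\[ Z=Q(\mathcal C_Y/Y),\qquad K=PGL(V)\times H. \]
The curve $\mathcal C_Y$ is pulled back from $[Y/H]$, so it is $H$-equivariant, and $K$ acts on $Z$. The scheme $Z$ is projective over $Y$, hence quasi-projective by Lemma \ref{lem:frame}. None of these data involves $\LL$.

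Now let $\LL$ be any relatively ample $\QQ$-line bundle on $\mathcal C$. Its fibre degree $\deg\LL$ is constant on each of the finitely many connected components of $\M$, so we may define
\[ \mathcal P=\mathcal A\otimes\LL^{\chi_0/(r\deg\LL)}. \]

\begin{lemma}\label{lem:twist}
Let $A,L,P$ be the restrictions of $\mathcal A,\LL,\mathcal P$ to a fibre $C$. Then $r\deg P=N$, and $P$ satisfies \eqref{eq:bound}. A sheaf $E$ of uniform rank $r$ has degree $d$ if and only if $\chi(E\otimes A)=N$. In that case $E$ is $L$-semistable if and only if $E\otimes A$ is $P$-semistable.
\end{lemma}

\begin{proof}
We have $\deg P=ab+\chi_0/r$. Since $0<\deg_{C_j}L\leq\deg L$, we also have $\deg_{C_j}P\geq a-|\chi_0|/r\geq g+1$. By \eqref{eq:RR}, $\chi(E\otimes A)=\chi(E)+rab$, and for $F\subset E$,
\[ \chi(F\otimes A)-\ell_P(F\otimes A)=\chi(F)-\frac{\chi_0}{r\deg L}\,\ell_L(F). \]
The last claim now follows from \eqref{eq:ss}.
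\end{proof}

In particular $\mathcal P$ is relatively ample, and \eqref{eq:lin} defines a $Y$-ample line bundle $\N$ on $Z$. It is $K$-linearised, because $\mathcal P^m$ is pulled back from $\mathcal C$. Let $Z^\LL$ be the $K$-semistable locus of $\N\otimes p^*\OO_M(c)$ for $c\gg0$. By Proposition \ref{prop:rel}(2), Theorem \ref{thm:comparison} and Lemma \ref{lem:twist}, it is the open subscheme
\begin{equation}\label{eq:locus}
Z^\LL=\big\{(y,\,V\otimes\OO\to G)\ :\ V\xrightarrow{\ \sim\ }H^0(G),\ \ G\otimes A^{-1}\text{ is $L$-semistable}\big\}.
\end{equation}

\subsection{Stacks of Semistable Sheaves as Quotient Stacks}

\begin{prop}\label{prop:stack}
There are isomorphisms $\Jac(\LL)\cong[Z^\LL/(GL(V)\times H)]$ and $\Jb(\LL)\cong[Z^\LL/K]$ over $\M$.
\end{prop}

\begin{proof}
Consider an object of $\Jac(\LL)$ over a scheme $S$, with sheaf $\mathcal E$, and put $\mathcal G=\mathcal E\otimes\mathcal A$. By Lemma \ref{lem:twist} and Corollary \ref{cor:sections}, each $\mathcal G_s$ is globally generated and has no $H^1$. So $\pi_*\mathcal G$ is locally free of rank $N$, commutes with base change, and generates $\mathcal G$. Adding a frame of $\pi_*\mathcal G$ and a frame of $\pi_*\mathcal B$ therefore defines a $(GL(V)\times H)$-torsor $\mathcal T\to\Jac(\LL)$.

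The frame of $\pi_*\mathcal B$ lifts $S\to\M$ to $Y$, and the frame of $\pi_*\mathcal G$ gives a quotient $V\otimes\OO\to\mathcal G$. By \eqref{eq:locus} this defines an equivariant morphism $\mathcal T\to Z^\LL$. Conversely, a morphism $S\to Z^\LL$ gives a family of stable maps, a frame of $\pi_*\mathcal B$, and a flat quotient $V\otimes\OO\to\mathcal G$. By \eqref{eq:locus} and base change, $\mathcal G\otimes\mathcal A^{-1}$ is fibrewise semistable and $V\otimes\OO_S\to\pi_*\mathcal G$ is an isomorphism. The two constructions are mutually inverse, so $\mathcal T\cong Z^\LL$. This gives the first isomorphism.

Under it, scalar automorphisms of $\mathcal E$ correspond to the centre of $GL(V)$. Rigidifying along this subgroup gives the second.
\end{proof}

\subsection{The Good Moduli Spaces and their Fibres}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is Proposition \ref{prop:stack}. By Proposition \ref{prop:rel}(1), the good quotient $Z^\LL\git K$ is projective over $M$, hence projective. It is a good moduli space for $[Z^\LL/K]$, which proves (2).

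Let $\zeta$ be any stable map, with source $C$, and let $y\in Y$ lie over it. Restricting Proposition \ref{prop:stack} to $\zeta$ identifies $[Z_y^{ss}/GL(V)]$ with the stack of $L$-semistable sheaves of uniform rank $r$ and degree $d$ on $C$. The good moduli space of this stack is therefore $\overline J_\zeta=Z_y^{ss}\git PGL(V)$. The group $H_y=\Aut(\zeta)$ preserves $A$, so it acts on $\overline J_\zeta$ by transporting sheaves along automorphisms. By Proposition \ref{prop:rel}(3), $\overline J_\zeta/\Aut(\zeta)$ is a closed subscheme of $\overline J(\LL)$ whose support is the fibre over $[\zeta]$.

If $C$ is smooth, then \eqref{eq:ss} is slope-semistability of vector bundles, so $\overline J_\zeta=U_C(r,d)$. This scheme is reduced, because the stack of vector bundles on $C$ is smooth. Its quotient by $\Aut(\zeta)$ is then reduced too, which proves (3).
\end{proof}

\begin{remark}
The scheme-theoretic fibre can be non-reduced. Take $\M=\overline{\M}_{1,1}$, $r=1$ and $d=0$, so that over the smooth locus $\Jb(\LL)$ is the universal elliptic curve. At the origin of the curve with $j=1728$, a generator of the automorphism group acts by $(t,u)\mapsto(-t,iu)$, where $t$ is a deformation parameter and $u$ is a coordinate on the curve. The completed local rings of $M$ and $\overline J(\LL)$ are $\CC[[t^2]]$ and $\CC[[t^2,tu^2,u^4]]$. The element $tu^2$ is a non-zero nilpotent modulo $t^2$.
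\end{remark}

\section{Wall and Chamber Decompositions}\label{sec:walls}

\subsection{Existence of the Decomposition}
Let $E$ be a torsion-free sheaf of uniform rank $r$ and degree $d$ on a fibre of $\mathcal C\to\M$, and let $F\neq0,E$ be a subsheaf. Consider the rational linear form
\[ h_{E,F}(\sigma)=\chi_0\,\ell_{L_\sigma}(F)-r\,\chi(F)\deg L_\sigma. \]
By \eqref{eq:ss}, $E$ is $L_\sigma$-semistable when $h_{E,F}(\sigma)\geq0$ for all $F$, and stable when all these inequalities are strict.

\begin{proof}[Proof of Theorem \ref{thm:B}(1) and (2)]
We have $0\leq\ell_{L_\sigma}(F)\leq r\deg L_\sigma$. So if $|\chi(F)|>|\chi_0|$, the form $h_{E,F}$ has constant non-zero sign on $\Sigma'$. The remaining forms make up a finite set $\mathcal H$, because the numbers $\chi(F)$, $\ell_{L_i}(F)$ and $\deg L_i$ are bounded and have bounded denominators. Define the walls to be the non-empty zero loci of the forms in $\mathcal H$. Define the chambers to be the maximal subsets on which each of these forms has constant sign $+$, $0$ or $-$. Then (1) is clear.

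A strictly semistable sheaf exists for $\sigma$ exactly when $\sigma$ lies in one of the sets
\[ \{\sigma\in\Sigma' : h_{E,F}(\sigma)=0,\ \ h_{E,F'}(\sigma)\geq0\text{ for all }F'\}. \]
Each such set, if non-empty, lies in a wall and is cut out by forms in $\mathcal H$. So these sets are finitely many rational polytopes. Outside them every semistable sheaf is stable, hence simple. The automorphism group of a point of $\Jb(\LL_\sigma)$ over $\zeta$ then embeds in the finite group $\Aut(\zeta)$. As we are in characteristic zero, $[Z^{\LL_\sigma}/K]$ is Deligne--Mumford.
\end{proof}

\subsection{Thaddeus Flips}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
Write $Z^\sigma=Z^{\LL_\sigma}$. Subdivide the segment between two given parameters at rational points $\tau_0,\dots,\tau_s$, including its ends, so that each open subsegment lies in a chamber. Let $\rho_i$ be the midpoint of $[\tau_{i-1},\tau_i]$, and put $\rho_0=\tau_0$ and $\rho_{s+1}=\tau_s$. The inequalities $h_{E,F}\geq0$ pass to limits, so \eqref{eq:locus} gives
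\[ Z^{\rho_i}\subset Z^{\tau_i}\supset Z^{\rho_{i+1}}\qquad(0\leq i\leq s). \]
These are GIT semistable loci for the one action of $K$ on $Z$. Their quotients form the required chain of Thaddeus flips.
\end{proof}

\end{document}
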